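\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Vacant Percolation in High Dimensions]{Distance Functions, Critical Points, and Vacant Percolation in High Dimensions}
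\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60D05, 60G55, 82B43}
\keywords{Distance function, critical points, Poisson process, Boolean model, void percolation, random Lorentz gas}

\begin{abstract}
Remove from $\R^d$ the unit balls centered at the points of a homogeneous Poisson process, and let $\Lambda$ be the mean number of balls that cover a given point. We study the critical value $\Lambda_c(d)$ at which the remaining set loses its unbounded component. We prove that $(e-o(1))d\le\Lambda_c(d)\le 6d$ as $d\to\infty$. This determines the order of growth of the vacant percolation threshold. It also shows that the threshold is not asymptotic to the value $2.4034\ldots\times d$ at which mean field theory places the dynamical arrest of the random Lorentz gas. Both bounds come from an analysis of critical points of distance functions.
\end{abstract}

\maketitle

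\section{Introduction}

Let $\cP$ be a homogeneous Poisson process on $\R^d$ with intensity $\lambda$, and consider its distance function and the associated \emph{vacant set},
\[
d_{\cP}(x):=\min_{p\in\cP}|x-p|,\qquad \cV:=\{x\in\R^d: d_{\cP}(x)>1\}.
\]
Thus $\cV$ is the space left between unit balls centered at the points of $\cP$. The natural parameter is $\Lambda:=\lambda\omega_d$, where $\omega_d$ is the volume of the unit ball. The \emph{vacant}, or \emph{void}, percolation threshold is
\[
\Lambda_c(d):=\sup\{\Lambda:\ \PP(\cV\text{ has an unbounded component})>0\}.
\]

This paper concerns the growth of $\Lambda_c(d)$ with the dimension. For the union of the balls the corresponding problem was solved by Penrose \cite{Pen96}, who showed that the threshold is asymptotic to $2^{-d}$. For the vacant set, even the order of magnitude has, to our knowledge, remained unproved. Restricting to a plane gives a lower bound of order $1$, and a discretization followed by a Peierls argument gives an upper bound of order $d\log d$. The problem has been studied numerically and heuristically in \cite{JC,Bir}, where two questions arise. Is the growth linear in $d$? If so, is the constant the number $2.4034\ldots$ given by the mean field theory of glasses? We shall prove that
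\begin{equation}\label{eq:intro}
e\ \le\ \liminf_{d\to\infty}\frac{\Lambda_c(d)}{d}\ \le\ \limsup_{d\to\infty}\frac{\Lambda_c(d)}{d}\ \le\ 6 .
\end{equation}
So the first answer is yes, and the second is no. We do not prove that $\Lambda_c(d)/d$ converges, and we do not claim that either constant is optimal.

Our starting point is the approach of Bobrowski and Adler \cite{BA} to random \v{C}ech complexes. They reach global properties of a union of balls through the critical points of $d_\cP$. A critical point is generated by a few Poisson points, subject to a convexity condition and an empty ball condition, and so the mean number of critical points is given by Palm theory. In Section \ref{sec:crit} we adapt this description to the points of $\{d_\cP\ge1\}$ nearest to a given location. In high dimensions such a count is much more efficient than a discretization. In a ball of radius $d^{-1/2}$, a net fine enough to detect vacancy has about $d^{d/2}$ points. When $\Lambda=O(d)$, the mean number of candidates for a critical point in that ball is only $e^{O(d)}$. This removes the logarithm from the upper bound.

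For the lower bound we argue in the opposite direction. We construct a subset of $\cV$ on which the (penalized) distance to a prescribed target has no local minimum far from the target. Within this subset one can therefore travel towards the target, and then towards the next one.

The results are stated in Section \ref{sec:results}. Section \ref{sec:related} compares them with earlier work and records the sources of the techniques. The proofs occupy Sections \ref{sec:notation}--\ref{sec:lower}, and the theorems that we quote are collected in an appendix.

Some motivation is in order. The set $\cV$ is the configuration space of the random Lorentz gas, a basic model of transport in a disordered medium, and $\Lambda_c(d)$ is the density beyond which every particle is trapped. By duality, vacant percolation is also tied to the appearance of giant $(d-1)$-cycles in a random \v{C}ech complex on a torus \cite{BS}.

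\section{Critical Points Relative to a Location}\label{sec:crit}

Write $B_r(z)$ for the closed ball of radius $r$ around $z$. Let $\cX\subset\R^d$ be locally finite, with the convention $d_\emptyset\equiv\infty$. We say that $\cX$ is in \emph{general position} if, for every $x$, the vectors $p-x$ with $p\in\cX$ and $|p-x|=1$ are linearly independent.

Fix $z$ with $d_\cX(z)<1$, and grow a ball around $z$ until the maximum of $d_\cX$ over the ball reaches $1$. The maximum is then attained at a constrained critical point of $d_\cX$. The next definition describes such points, and is modelled on the two conditions of \cite[Section 2]{BA}.

\begin{defn}
A point $c$ is \emph{critical of order $k\in\{0,\dots,d\}$ relative to $z$} if there are $p_1,\dots,p_k\in\cX$ such that the $n_i:=p_i-c$ are linearly independent unit vectors, and
\begin{enumerate}[label=\textbf{CP\arabic*}]
\item\label{cp1} $z-c=\sum_{i=1}^k a_in_i$ with all $a_i\ge0$, where $\sum_i a_i\le 1$ if $k<d$;
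\item\label{cp2} the open unit ball around $c$ contains no point of $\cX$.
\end{enumerate}
\end{defn}

For $k<d$, \ref{cp1} says that $z$ is in the convex hull of $c,p_1,\dots,p_k$. For $k=0$ it says that $c=z$.

\begin{lem}\label{lem:exist}
Let $\cX$ be in general position. If $d_\cX\ge1$ somewhere in $B_r(z)$, then $B_r(z)$ contains a critical point relative to $z$.
\end{lem}

\begin{proof}
Let $c$ be a point of $\{d_\cX\ge1\}$ nearest to $z$. Then \ref{cp2} holds. Let $p_1,\dots,p_k$ be all the points of $\cX$ at distance $1$ from $c$. The point $c$ locally minimizes $|x-z|^2/2$ under the constraints $|x-p_i|^2/2\ge1/2$, whose gradients are independent. Hence there are Lagrange multipliers $a_i\ge0$ with $c-z=\sum a_i(c-p_i)$. The Hessian of the Lagrangian is $(1-\sum a_i)I$, and it must be nonnegative on the orthogonal complement of the $n_i$. If $k<d$, this forces $\sum a_i\le1$.
\end{proof}

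\section{Main Results}\label{sec:results}

From now on we write $\Lambda=\varphi d$.

\subsection{The Mean Number of Critical Points}
We allow the process to be restricted to a subset of $\R^d$, since this will later provide independence.

\begin{thm}[Mean]\label{thm:mean}
Let $W\subset\R^d$ be a Borel set, let $r=t/\sqrt d$, and suppose that $\vol(W\cap B_1(x))\ge\theta\omega_d$ for all $x\in B_r(z)$. Let $N_k$ be the number of critical points of order $k$ relative to $z$, for $\cX=\cP\cap W$, that lie in $B_r(z)$. Then
\begin{equation}\label{eq:mean}
\E\{N_k\}\le \frac{d^k}{k!}\binom dk^{1/2}\Big(\frac{\pi\varphi^2t^2}{2}\Big)^{k/2}e^{-\theta\varphi d},\qquad 0\le k\le d.
\end{equation}
Consequently,
\begin{equation}\label{eq:local}
\PP\Big(\max_{B_r(z)}d_{\cP\cap W}\ge1\Big)\le\sqrt{d+1}\,
\exp\Big\{d\Big(1+\tfrac12\log\big(1+\tfrac{\pi}{2}\varphi^2t^2\big)-\theta\varphi\Big)\Big\}.
\end{equation}
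\end{thm}

\subsection{The Confined Range ($\varphi\ge6$)}

\begin{thm}[Confinement]\label{thm:upper}
For all sufficiently large $d$, all $\varphi\ge6$ and all $R\ge8/\sqrt d$, the probability that a path in $\{d_\cP\ge1\}$ joins $B_{1/(2\sqrt d)}(0)$ to $\{|x|\ge R\}$ is at most
\[
\exp\big(-d^{3/2}R/1600\big).
\]
In particular, all components of $\cV$ are bounded, almost surely.
\end{thm}

For fixed $\varphi$, the power $d^{3/2}$ cannot be improved. Indeed, a given segment of length $R$ is vacant with probability $\exp(-\varphi d(1+R\omega_{d-1}/\omega_d))$, and $\omega_{d-1}/\omega_d\le\sqrt d$.

\subsection{The Percolating Range ($\varphi<e$)}

\begin{thm}[Percolation]\label{thm:lower}
Fix $0<\varphi<e$. For all sufficiently large $d$, the set $\cV$ almost surely has an unbounded component.
\end{thm}

The last two theorems together give the result announced in the introduction.

\begin{cor}\label{cor:main}
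The inequalities \eqref{eq:intro} hold. In particular, $\Lambda_c(d)=\Theta(d)$.
\end{cor}

\section{The Random Lorentz Gas and Related Work}\label{sec:related}

\subsection{Earlier Results}
The basic theory of vacant percolation is in \cite{MR}. Non-triviality of the threshold for general radius distributions is treated in \cite{Pen18}, and coexistence of the occupied and vacant phases for $d\ge3$ in \cite{Sar}. For the vacant set of random interlacements, the high dimensional behavior of the threshold was found by Sznitman \cite{Szn}. Complete coverage of a torus by random balls requires a density of order $d\log d$ (see \cite{Bukh}). By Corollary \ref{cor:main}, the vacant set breaks into bounded pieces well before that.

Jin and Charbonneau \cite{JC} studied the dependence of $\Lambda_c(d)$ on $d$ by simulation. Biroli et al.\ \cite{Bir} compared it with a non-rigorous solution of the Lorentz gas in infinite dimensions, according to which a typical particle becomes caged at $\varphi=2.4034\ldots$. Their simulations suggest that, for large $d$, caging sets in at a lower density than the percolation transition. Theorem \ref{thm:lower} proves the geometric part of this picture. For $2.4034\ldots<\varphi<e$ and large $d$, routes to infinity do exist. We make no claim about the time that a particle needs to find one.

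\subsection{Sources of the Methods}
Theorem \ref{thm:mean} follows the scheme of \cite{BA}, with attention to the dependence on $d$. A related calculation, for random caps on a sphere, is due to B\"urgisser, Cucker and Lotz \cite{BCL}. In proving Theorem \ref{thm:upper} we extract a well separated binary hierarchy of points from a path. This device comes from Sznitman's renormalization for interlacements, as presented by R\'ath \cite{Rath}.

The proof of Theorem \ref{thm:lower} draws on ideas from random optimization. Moving orthogonally to the tightest constraints is the idea of Lovett and Meka \cite{LM}. Following low eigenvectors of a Hessian, whose existence holds uniformly in space thanks to superexponential concentration, is the idea of Subag \cite{Sub}. Prescribing the variances of the increments of the constraints, under a quadratic budget, goes back to work on the perceptron by El Alaoui and Sellke \cite{ES}, and by Huang, Sellke and Sun.

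\section{Notation and Two Elementary Facts}\label{sec:notation}

The remaining sections contain the proofs. We use the following conventions.
\begin{itemize}[leftmargin=1.5em]
\item Asymptotic notation refers to $d\to\infty$. The symbols $C$ and $c^\star$ denote positive constants that do not depend on $d$, and that may vary from one occurrence to the next.
\item For symmetric matrices, $X\succeq0$ means that $X$ is positive semidefinite. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.
\item $\kappa_d(s)$ is the proportion of the volume of $B_1(0)$ on which $x_1\ge s/\sqrt d$, and $Q(s)$ is the probability that a standard Gaussian exceeds $s$.
\end{itemize}

\begin{lem}\label{lem:general}
Almost surely, $\cP$ is in general position.
\end{lem}

\begin{proof}
Consider the map $(x,n_1,\dots,n_k)\mapsto(x+n_i)_{i\le k}$ from $\R^d\times(S^{d-1})^k$ to $(\R^d)^k$. If $\sum b_in_i=0$ with $b\ne0$, then $(b_in_i)_{i\le k}$ is orthogonal to the image of the differential. So every $k$-tuple that violates general position is a critical value. By Sard's theorem, these form a null set.
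\end{proof}

\begin{lem}\label{lem:cap}
For all large $d$, $\ \sum_{k\ge0}2^k\kappa_d(k+2)\le0.026$.
\end{lem}

\begin{proof}
For $x$ uniform in $B_1(0)$, the $2j$-th moment of $\sqrt d\,x_1$ is $(2j-1)!!\prod_{i=1}^jd/(d+2i)$. This is at most the Gaussian moment, and converges to it. Hence $\kappa_d(s)\le e^{-s^2/2}$ and $\kappa_d(s)\to Q(s)$ for $s\ge0$. By dominated convergence, the sum tends to
\[
Q(2)+2Q(3)+4Q(4)+\cdots<0.02276+0.00270+0.00013+0.00001=0.0256.\qedhere
\]
\end{proof}

\section{The Mean Number of Critical Points}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The case $k=0$ of \eqref{eq:mean} is clear, so let $k\ge1$. We parametrize the generating points by the map
\[
(S^{d-1})^k\times\R^k\ni(\mathbf n,\mathbf a)\ \longmapsto\ (p_i)_{i\le k},\qquad p_i=c+n_i,\quad c=z-\sum_ja_jn_j .
\]
Suppose that the $n_i$ are independent. Let $L$ be their span, and $\Delta=\Delta(\mathbf n)$ the $k$-volume of the parallelepiped that they generate. We claim that the Jacobian of the map is
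\begin{equation}\label{eq:jac}
\Delta^2\,\Big|1-\sum_ja_j\Big|^{d-k}.
\end{equation}

The differential splits into two blocks. Variations $\dot n_i\in L^\perp$ give $\dot p_i=\dot n_i-\sum_ja_j\dot n_j\in L^\perp$, and this block has determinant $(1-\sum a_j)^{d-k}$. The other block takes $\dot{\mathbf a}$ and the variations $\dot n_i\in L\cap n_i^\perp$ into $L^k$. In it, replacing the variable $\dot{\mathbf a}$ by $\dot c\in L$ contributes a factor $\Delta$. Then $\dot p_i=\dot c+\dot n_i$ has component $\langle\dot c,n_i\rangle$ along $n_i$, and its component orthogonal to $n_i$ is $\dot n_i$ plus a function of $\dot c$. This triangular map contributes a second factor $\Delta$, which proves \eqref{eq:jac}.

Under \ref{cp1} the Jacobian is at most $\Delta^2$. Given $c\in B_r(z)$, the probability of \ref{cp2} is at most $e^{-\theta\Lambda}$. Apply Theorem \ref{thm:palm} and the area formula, and substitute $y=\sum a_jn_j$, for which $dy=\Delta\,d\mathbf a$. We obtain
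\[
\E\{N_k\}\le e^{-\theta\Lambda}\frac{\lambda^k}{k!}\int_{(S^{d-1})^k}\Delta(\mathbf n)\,\vol_k\big(\mathrm{cone}(\mathbf n)\cap B_r(0)\big)\,d\mathbf n .
\]
Changing the signs of the $n_i$ preserves $\Delta$ and the measure, and the $2^k$ resulting cones tile $L$. So the volume in the integrand may be replaced by $\omega_k(r/2)^k$. For independent uniform $n_i$, Gram--Schmidt orthogonalization gives
\[
\E\{\Delta^2\}=\prod_{i=0}^{k-1}\Big(1-\frac id\Big)=\frac{k!}{d^k}\binom dk.
\]
Since $S^{d-1}$ has area $d\omega_d$, the Cauchy--Schwarz inequality yields
\[
\E\{N_k\}\le e^{-\theta\Lambda}\,\frac{(\Lambda r\sqrt d/2)^k}{k!}\,\omega_k\sqrt{k!}\,\binom dk^{1/2}.
\]
The duplication formula gives $k!\le2^k\Gamma(k/2+1)^2$, that is, $\omega_k\sqrt{k!}\le(2\pi)^{k/2}$. As $\Lambda r\sqrt d=\varphi td$, we arrive at \eqref{eq:mean}.

By Lemmas \ref{lem:exist} and \ref{lem:general}, the probability in \eqref{eq:local} is at most $\sum_k\E\{N_k\}$. It remains to use $d^k/k!\le e^d$ and $\sum_k\binom dk^{1/2}b^k\le\sqrt{d+1}\,(1+b^2)^{d/2}$.
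\end{proof}

\section{The Confined Range ($\varphi\ge6$)}

Set $\ell:=d^{-1/2}$ and, for $k\ge0$,
\[
L_k:=2^{k+3}-\tfrac52,\qquad \rho_k:=\sum_{l<k}\big(L_l+\tfrac12\big)=2^{k+3}-2k-8 .
\]
By Theorem \ref{thm:rogers} we can fix sets $\cN_k$, with $|\cN_k|\le Cd^{5/2}2^{(k+4)d}$, such that the balls of radius $\ell/2$ centered on $\cN_k$ cover $B_{L_k\ell}(0)$. For an integer $j\ge1$, let $2^{k(j)}$ be the largest power of $2$ dividing $j$, and put $j':=j-2^{k(j)}$.

\begin{defn}
Let $N=2^n$. A sequence $z_0=0,z_1,\dots,z_{N-1}$ in $\R^d$ is a \emph{skeleton} if
\begin{enumerate}[label=(\roman*)]
\item $z_j-z_{j'}\in\cN_{k(j)}$ for every $j\ge1$;
\item $|z_i-z_j|\ge(2k+5)\ell$ whenever the highest binary digit in which $i$ and $j$ differ is that of $2^k$.
\end{enumerate}
\end{defn}

At most $N2^{-k-1}$ indices have $k(j)=k$, and $\sum_k(k+4)2^{-k-1}=5$. Therefore
\begin{equation}\label{eq:count}
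\#\{\text{skeletons}\}\le\big(Cd^{5/2}\,32^d\big)^N .
\end{equation}

\begin{lem}\label{lem:skeleton}
Let $\beta:[0,1]\to\R^d$ be a path with $|\beta(0)|\le\ell/2$ and $|\beta(1)|\ge8N\ell$. Then there is a skeleton such that $\beta$ meets every ball $B_{\ell/2}(z_j)$.
\end{lem}

\begin{proof}
We construct, inductively, times $0=t_0<t_1<\cdots$ and points $z_j$ with
\[
|\beta(t_j)-z_j|\le\ell/2,\qquad |z_j-z_{j'}|\le\big(L_{k(j)}+\tfrac12\big)\ell .
\]
Suppose that this has been done for all indices below $j$, and let $k=k(j)$. If $j'\le i<j$, then $i$ is reduced to $j'$ by erasing binary digits lower than $2^k$, starting from the lowest. Hence
\begin{equation}\label{eq:block}
|z_i-z_{j'}|\le\rho_k\ell,\qquad j'\le i<j .
\end{equation}
In particular, $\beta(t_{j-1})$ is in the interior of $B_{L_k\ell}(z_{j'})$. The endpoint $\beta(1)$ is outside this ball, because $j'$ has only digits higher than $2^k$, so that $|z_{j'}|+L_k\ell\le\rho_n\ell<8N\ell$. Let $t_j$ be the last time at which $\beta$ is in the ball, and choose $z_j\in z_{j'}+\cN_k$ within $\ell/2$ of $\beta(t_j)$. This completes the construction and gives (i).

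For (ii), let $i<j$ have highest differing digit $2^k$, and let $h$ be $j$ with all lower digits erased. Then $k(h)=k$ and $h'\le i<h\le j$. Since $t_j\ge t_h$, we have $|\beta(t_j)-z_{h'}|\ge L_k\ell$. By \eqref{eq:block},
\[
|z_j-z_i|\ge\big(L_k-\tfrac12-\rho_k\big)\ell=(2k+5)\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By monotonicity we may take $\varphi=6$. Fix a skeleton, and let $W_0,\dots,W_{N-1}$ be the open Voronoi cells of its points. For given $j$ and $k$, at most $2^k$ indices $i$ have $2^k$ as the highest digit in which they differ from $j$. For each of them, the bisector of $z_i$ and $z_j$ is at distance at least $(k+2)\ell$ from $B_{\ell/2}(z_j)$. Lemma \ref{lem:cap} therefore gives
\[
\vol(W_j\cap B_1(x))\ge0.974\,\omega_d,\qquad x\in B_{\ell/2}(z_j).
\]

The processes $\cP\cap W_j$ are independent, and $d_{\cP\cap W_j}\ge d_\cP$. Apply \eqref{eq:local} to each of them, with $t=1/2$ and $\theta=0.974$, and sum over skeletons using \eqref{eq:count}. By Lemma \ref{lem:skeleton}, the probability that a path in $\{d_\cP\ge1\}$ joins $B_{\ell/2}(0)$ to $\{|x|\ge8N\ell\}$ is at most
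\[
\Big(Cd^3\exp\Big\{d\Big(\log32+1+\tfrac12\log\big(1+\tfrac{9\pi}2\big)-5.844\Big)\Big\}\Big)^N .
\]
Now $\log32<3.466$ and $\frac12\log(1+9\pi/2)<1.359$, so the coefficient of $d$ is less than $-0.019$. For large $d$ the bound is thus at most $e^{-dN/100}$, for all $N=2^n$. Choosing $N$ with $8N\le R\sqrt d<16N$ proves the estimate. The last assertion follows on letting $R\to\infty$, and covering $\R^d$ by countably many translates of $B_{\ell/2}(0)$.
\end{proof}

\section{The Percolating Range ($\varphi<e$)}\label{sec:lower}

Fix $0<\varphi<e$. We measure the gap between a location $x$ and the ball around $p$ by
\[
q_p(x):=\tfrac d2\big(|x-p|^2-1\big),\qquad\text{so that}\quad \nabla q_p=d\,(x-p),\quad \nabla^2q_p=d\,I .
\]
The vacant set has many small components, so we shall work in a subset of it, in which there are not too many small gaps. Roughly, we allow $d\,m(a)$ gaps below each level $a$, for a function $m$ that is constructed next. The function $\sigma$ will control how fast the $i$-th smallest gap changes when $x$ moves.

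We shall repeatedly use the following comparison. For fixed $x$,
\begin{equation}\label{eq:compare}
q_p(x)\ge h_p:=d\log|x-p|,\quad\text{and the $h_p$ form a Poisson process of intensity }\varphi d\,e^h\text{ on }\R .
\end{equation}

\subsection{The Gap Profile}

\begin{lem}\label{lem:profile}
There are constants $0<m_0<1<m_1$, $a_1>0$ and $\varphi'>\varphi$, a continuous nondecreasing function $\sigma:[0,\infty)\to[0,1]$, and a smooth increasing function $m$ on $[0,\infty)$ with $m(0)=0$, such that
\begin{enumerate}[label=(\roman*)]
\item $\sigma=0$ on $[0,m_0]$, $\ \sigma=1$ on $[m_1,\infty)$, and $\int_0^\infty(1-\sigma(u))^2du\le1$;
\item $\sigma(m(a))^2m'(a)<m(a)$ for all $a>0$;
\item $m(a)=1+\varphi'e^a\ge m_1$ for all $a\ge a_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sigma_0(u)=u/(1+u)$ satisfies
\begin{equation}\label{eq:e}
\int_0^\infty(1-\sigma_0)^2du=1,\qquad
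\int_0^v\frac{\sigma_0^2}{u}\,du=\log(1+v)-\frac v{1+v}.
\end{equation}
As $v\to\infty$, the last expression is $\log(v/e)+o(1)$. This is where the constant $e$ enters.

For small $\eps>0$, put $\sigma=\min\{1,((1+\eps)\sigma_0-\eps^2)^+\}$. Then $\sigma\ge\sigma_0$ outside $[0,2\eps]$, $\ \sigma\ge\sigma_0-\eps^2$ everywhere, and $\sigma\ge\sigma_0+\eps/4$ on $[1,2]$. So (i) holds for small $\eps$. By dominated convergence, $\int_0^\infty|\sigma^2-\sigma_0^2|u^{-1}du\to0$ as $\eps\to0$.

Next choose a smooth positive function $b$ on $[0,\infty)$ such that $b(u)>\sigma(u)^2/u$ for $u>0$, $\ b(u)=1/(u-1)$ for all large $u$, and $\int_0^\infty(b-\sigma^2/u)\,du<\eps$. Let $m$ be the inverse of $v\mapsto\int_0^vb(u)\,du$. Then $m'=1/b(m)$, which gives (ii). For large $v$ we have $\int_0^vb=\log((v-1)/\varphi')$ for some constant $\varphi'$, which gives (iii). By \eqref{eq:e}, $\varphi'\to e$ as $\eps\to0$, and so $\varphi'>\varphi$ for small $\eps$.
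\end{proof}

We now fix the remaining constants. Let $C_0:=1+4\max_{[0,a_1+2]}m'$. By (ii), compactness, and the identity $m-m'=1$ on $[a_1,\infty)$, we can choose first $\gamma>0$ and then $\delta\in(0,1)$ so that
\begin{gather}
\delta+3m(3\delta)<m_0,\qquad C_0\delta\le m_0/2,\label{eq:delta}\\
m(a)-\sigma\big(m(a)+C_0\delta\big)^2m'(a)\ge2\gamma\quad\text{whenever }m(a)\ge m_0/2.\label{eq:margin}
\end{gather}
Let $f$ be a smooth convex function with $f=0$ on $(-\infty,0]$ and $f'=1$ on $[\delta,\infty)$. Note that $(s-\delta)^+\le f(s)\le s^+$. Put $\eta:=\gamma/(2\max f'')$. None of these choices depends on $d$.

Finally, let
\[
K:=\log^2d,\qquad A:=\log K,\qquad \tau:=A/\lceil\sqrt d\,\rceil,\qquad \cA:=\{0,\tau,2\tau,\dots,A\},
\]
and, for $0\le a\le A$, define
\[
M(a):=\delta^2+\int_0^am(s)\,ds,\qquad F_x(a):=\frac1d\sum_{p\in\cP}f\big(a-q_p(x)\big),\qquad u_a(x):=M(a)-F_x(a).
\]

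\begin{defn}
The \emph{constraints} are the smooth functions $q_p$, $p\in\cP$, and $u_a$, $a\in\cA$. We let $U\subset\cV$ be the open set on which they are all positive. A constraint is \emph{tight} at $x\in U$ if its value there is less than $\tau^3$.
\end{defn}

We shall show that $U$ percolates. First we need a place to start.

\begin{lem}\label{lem:start}
For large $d$, $\ \PP(0\in U)\ge e^{-Cd}$.
\end{lem}

\begin{proof}
Fix $\varphi''\in(\varphi,\varphi')$ and $a_2>0$ such that $M(a)\ge\varphi''e^a$ for $a\ge a_2$. By \eqref{eq:compare}, all the $q_p(0)$ exceed $a_2$ with probability at least $\exp(-\varphi de^{a_2})$. Condition on this event. Then $u_a(0)=M(a)>0$ for $a\le a_2$. For $a>a_2$, \eqref{eq:compare} shows that $F_0(a)$ has mean at most $\varphi e^a$ and variance at most $2\varphi e^a/d$. By Chebyshev's inequality, $u_a(0)\le0$ has probability $O(1/d)$, uniformly in $a$. Since $|\cA|=O(\sqrt d)$, the lemma follows.
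\end{proof}

\subsection{A Random Matrix Estimate}

Write $\sigma_i:=\sigma(i/d)$.

\begin{defn}
Given a constant $C_1$, a sequence $g_1,\dots,g_n$ in $\R^d$ is \emph{admissible} if there is a matrix $X\succeq0$ with $\tr X=1$ and $\|X\|\le C_1/d$, such that
\begin{equation}\label{eq:adm}
Xg_i=0\ \text{ for } i\le m_0d,\qquad\text{and}\qquad \sum_{i=1}^n\big(g_i\T Xg_i-\sigma_i^2\big)^+\le\eta d .
\end{equation}
\end{defn}

Admissibility is preserved when the $g_i$ are multiplied by scalars in $[0,1]$.

\begin{lem}\label{lem:matrix}
There is a $C_1$ such that, for large $d$ and $n\le10Kd$, a sequence of $n$ independent standard Gaussian vectors in $\R^d$ is admissible with probability at least $1-\exp(-c^\star d^{3/2})$.
\end{lem}

\begin{proof}
Call the vectors $\xi_i$. Appending more of them if necessary, assume that $n\ge m_1d$. Condition on those with $i\le m_0d$, and let $H$ be their orthogonal complement, of dimension $D=d-\lfloor m_0d\rfloor$. Our matrix will be supported on $H$, which ensures the first part of \eqref{eq:adm}.

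Let $J$ be the set of integers in $(m_0d,m_1d]$. The projections $\zeta_i$ of the $\xi_i$, $i\in J$, are independent standard Gaussian vectors in $H$. For $w\in[0,1]^J$ set
\[
S_w:=\frac1D\sum_{i\in J}w_i\zeta_i\zeta_i\T,\qquad t_w:=\frac1D\sum_{i\in J}w_i\sigma_i^2 .
\]
Given $\eps\in(0,1)$, let $k=\lceil\eps D\rceil$, and let $\cK$ be the compact convex set of all $X\succeq0$ on $H$ with $\tr X=1$ and $\|X\|\le1/k$. Then
\[
\psi(w):=\min_{X\in\cK}\tr(XS_w)
\]
is the average of the $k$ smallest eigenvalues of $S_w$. Fix $\alpha>0$ such that $1/\alpha$ is an integer and $\alpha(2+m_1)\le\eta/2$.

\smallskip
\emph{Step 1: there is an $\eps$ such that $\PP(\psi(w)\le t_w+\alpha)\ge1/2$ for all large $d$ and all $w$.}
If not, the inequality fails along a sequence of triples $(\eps,d,w)$ with $\eps\to0$ and $d\to\infty$. Passing to a subsequence, assume that $t_w\to t$ and that $D^{-1}\sum_{i\in J}\delta_{w_i}$ converges weakly to a measure $\mu$. Let $\nu$ and $s(\cdot)$ be the limiting spectral distribution and its Stieltjes transform, as in Theorem \ref{thm:mp}.

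Take a real $y<\min\supp\nu$. Then $s:=s(y)>0$, and \eqref{eq:mp} holds at $y$ by continuity. Minimizing a quadratic polynomial shows that
\[
\frac{w_i}{1+w_is}\le w_i\sigma_i^2+\frac{(1-\sigma_i)^2}{s}.
\]
Moreover, by Lemma \ref{lem:profile}(i),
\[
\lim\frac1D\sum_{i\in J}(1-\sigma_i)^2=\frac1{1-m_0}\int_{m_0}^{m_1}(1-\sigma)^2du\le1 .
\]
Thus \eqref{eq:mp} gives $y\le-1/s+t+1/s=t$. It follows that $\min\supp\nu\le t$. With probability tending to $1$, a fixed positive proportion of the eigenvalues of $S_w$ is therefore below $t+\alpha/2$. Since $\eps\to0$, this is a contradiction.

\smallskip
\emph{Step 2: all weights at once.}
Fix $\eps$ as in Step 1. Let $Z$ be the matrix with rows $\zeta_i\T$. Then
\[
\sqrt{\psi(w)}=D^{-1/2}\min_{X\in\cK}\big\|\mathrm{diag}(w)^{1/2}ZX^{1/2}\big\|_F
\]
is a $(kD)^{-1/2}$-Lipschitz function of $Z$. The $t_w$ are bounded, so Theorem \ref{thm:conc} gives
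\[
\PP\big(\psi(w)>t_w+2\alpha\big)\le e^{-c^\star d^2}.
\]
There are $e^{O(d)}$ vectors $w$ whose entries are multiples of $\alpha$. Rounding an arbitrary $w$ up to one of these does not decrease $\psi$, and increases $t_w$ by at most $\alpha|J|/D$. Hence, with probability at least $1-e^{-c^\star d^2}$,
\[
\max_{w\in[0,1]^J}\ \min_{X\in\cK}\ \sum_{i\in J}w_i\big(\zeta_i\T X\zeta_i-\sigma_i^2\big)\le\alpha(2D+|J|)\le\eta d/2 .
\]
By the minimax theorem there is then an $X\in\cK$ with $\sum_{i\in J}(\xi_i\T X\xi_i-\sigma_i^2)^+\le\eta d/2$. Take the one of least Frobenius norm. It depends only on the $\xi_i$ with $i\le m_1d$, and $\|X\|\le C_1/d$ with $C_1:=1/(\eps(1-m_0))$.

\smallskip
\emph{Step 3: the remaining vectors.}
For $i>m_1d$ we have $\sigma_i=1$, and, given $X$, the variables $Y_i=\xi_i\T X\xi_i-1$ are independent. For $0\le v\le1/(4\|X\|)$, diagonalizing $X$ gives
\[
\log\E\{e^{vY_i}\mid X\}\le2v^2\|X\|_F^2\le2C_1v^2/d.
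\]
Taking $v=\sqrt d$, we find that
\[
\PP\Big(\sum_{i>m_1d}Y_i^+>\eta d/2\ \Big|\ X\Big)\le\big(1+e^{2C_1}\big)^ne^{-\eta d^{3/2}/2}.
\]
Since $n\le10d\log^2d$, the proof is complete.
\end{proof}

\subsection{Good Locations}

From now on $C_1$ is the constant of Lemma \ref{lem:matrix}.

\begin{defn}
For $z\in\R^d$, let $\cY_z:=\{p\in\cP:q_p(z)\le A+1\}$. We call $z$ \emph{good} if
\begin{enumerate}[label=\textbf{G\arabic*}]
\item\label{g1} $|\cY_z|\le10Kd$;
\item\label{g2} $d^{-1}\sum_p\big(A+2/d-q_p(z)\big)^+\le M(A)-1$;
\item\label{g3} for every sequence $p_1,\dots,p_n$ of distinct points of $\cY_z$, the sequence $\sqrt d\,(p_i-z)$ is admissible.
\end{enumerate}
\end{defn}

For large $d$, this event depends only on $\cP\cap B_2(z)$.

\begin{lem}\label{lem:good}
For large $d$, $\ \PP(z\text{ is not good})\le\exp(-c^\star d\log^2d)$.
\end{lem}

\begin{proof}
By \eqref{eq:compare}, $|\cY_z|$ is Poisson with mean at most $\varphi eKd<8Kd$. So \ref{g1} fails with probability at most $e^{-c^\star Kd}$.

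The sum in \ref{g2} is at most $\Sigma:=\sum_p(A+2/d-h_p)^+$, and
\[
\log\E\{e^{v\Sigma}\}=\varphi dKe^{2/d}\,\frac v{1-v},\qquad 0<v<1.
\]
Since $M(A)-1=(\varphi'+o(1))K$ and $\varphi'>\varphi$, Markov's inequality with a small fixed $v$ shows that \ref{g2} also fails with probability at most $e^{-c^\star Kd}$.

For \ref{g3}, condition on the distances from $z$ to the points of $\cY_z$, and assume \ref{g1}. The directions to these points are independent and uniform. Fix a sequence $p_1,\dots,p_n$, and put $g_i=\sqrt d\,(p_i-z)$, so that $|g_i|^2\le d+2A+2$. Multiplying the directions by independent $\chi_d$-distributed lengths produces independent standard Gaussian vectors $\xi_i$. The event that $|\xi_i|\ge|g_i|$ for all $i$ is independent of the directions. By the central limit theorem, it has probability at least $3^{-n}$ for large $d$. On this event, if $(g_i)$ is not admissible then neither is $(\xi_i)$. By Lemma \ref{lem:matrix}, $(g_i)$ fails to be admissible with probability at most $3^n\exp(-c^\star d^{3/2})$. There are only $\exp(O(d\log^3d))$ sequences, and a union bound finishes the proof.
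\end{proof}

\subsection{The Absence of Distant Minima}

The next two lemmas are deterministic. The first provides a matrix that annihilates the gradients of all the tight constraints, and on which their Hessians are positive on average.

\begin{lem}\label{lem:curv}
The following holds for large $d$. Let $x\in U$, and suppose that there is a good $z$ with $|x-z|\le d^{-2}$. Then there is a matrix $X'\succeq0$, with $\tr X'\le1$, such that every constraint $u$ that is tight at $x$ satisfies
\begin{equation}\label{eq:curv}
X'\nabla u(x)=0,\qquad \tr\big(X'\nabla^2u(x)\big)\ge|\nabla u(x)|/d .
\end{equation}
\end{lem}

\begin{proof}
All error terms below are uniform in $x$, $z$, $a$ and $\cP$. List the points with $q_p(x)<A$ as $p_1,\dots,p_n$, in nondecreasing order of $q_i:=q_{p_i}(x)$. They satisfy $|x-p_i|\le2$ and $|q_{p_i}(z)-q_i|\le2/d$. In particular they belong to $\cY_z$, and $n\le10Kd$. Put $g_i:=\sqrt d\,(p_i-x)$.

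\smallskip
\emph{The matrix.}
Let $X$ be given by \ref{g3} for the sequence $p_1,\dots,p_n$. Let $E$ be the span of $x-z$ and the vectors $\nabla u_a(x)$, $a\in\cA$, so that $\dim E=O(\sqrt d)$. Let $\Pi$ be the orthogonal projection onto $(X^{1/2}E)^\perp$, and set $X':=X^{1/2}\Pi X^{1/2}$. Then $X'$ vanishes on $E$, and
\[
0\preceq X'\preceq X,\qquad \tr X'\ge1-\|X\|\dim E=1-O(d^{-1/2}).
\]
Since $x-z\in E$, we have $g_i\T X'g_i=d\,(p_i-z)\T X'(p_i-z)$. Therefore \eqref{eq:adm} holds for $X'$ and the $g_i$.

Write $F=F_x$, and let $r(a):=\#\{i:q_i<a\}/d$. On $[0,A]$, the first three derivatives of $F$ and of $M$ are $O(K)$. Since $F<M$ on $\cA$ and $K\tau\to0$,
\begin{equation}\label{eq:below}
F\le M+o(1)\quad\text{on }[0,A].
\end{equation}

\smallskip
\emph{The constraints $q_p$.}
If $q_i<\delta$, then $f(3\delta-q_i)\ge\delta$. By \eqref{eq:below} and \eqref{eq:delta},
\[
r(\delta)\le F(3\delta)/\delta\le\delta+3m(3\delta)+o(1)<m_0 .
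\]
So if $q_p$ is tight, then $p=p_i$ with $i\le m_0d$, and $X'\nabla q_p=0$. Also $\tr(X'\nabla^2q_p)=d\tr X'\ge d/2$ and $|\nabla q_p|\le2d$. This gives \eqref{eq:curv}.

\smallskip
\emph{The constraints $u_a$.}
Let $u_a$ be tight. The first part of \eqref{eq:curv} holds by construction. We have $u_0(x)=\delta^2$ because $x\in\cV$, and $u_A(x)\ge1$ by \ref{g2}. Hence $a\pm\tau\in\cA$. The function $M-F$ is less than $\tau^3$ at $a$, and is positive at $a\pm\tau$. Taylor's formula gives
\begin{equation}\label{eq:touch}
F'(a)=m(a)+O(K\tau),\qquad F''(a)\le m'(a)+O(K\tau).
\end{equation}

Suppose for the moment that $a\le a_1$. Using the convexity of $F$, then \eqref{eq:below}, tightness and \eqref{eq:touch}, we obtain
\begin{equation}\label{eq:rank}
\begin{split}
r(a)\le F'(a+\delta)&\le\frac{F(a+2\delta)-F(a)-\delta F'(a)}{\delta}\\
&\le2m(a+2\delta)-m(a)+o(1)\le m(a)+C_0\delta .
\end{split}
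\end{equation}
If $a>a_1$, then $\sigma(m(a))=1$. So in either case $\sigma(r(a))\le\sigma(m(a)+C_0\delta)$.

Differentiating $u_a$ with respect to $x$ gives $|\nabla u_a|\le2dF'(a)$ and
\begin{equation}\label{eq:hess}
\frac1d\tr\big(X'\nabla^2u_a\big)=F'(a)\tr X'-\frac1d\sum_if''(a-q_i)\,g_i\T X'g_i .
\end{equation}
Only the indices $i\le d\,r(a)$ contribute to the sum. There are now two cases.

If $m(a)\le m_0/2$, then $a\le a_1$, and $r(a)\le m_0$ by \eqref{eq:rank} and \eqref{eq:delta}. The sum in \eqref{eq:hess} vanishes, and
\[
\tr(X'\nabla^2u_a)\ge dF'(a)/2\ge|\nabla u_a|/4.
\]

If $m(a)>m_0/2$, then \eqref{eq:adm} bounds the term subtracted in \eqref{eq:hess} by $\sigma(r(a))^2F''(a)+\gamma/2$. By \eqref{eq:touch} and \eqref{eq:margin}, the right hand side of \eqref{eq:hess} is at least
\[
m(a)-\sigma\big(m(a)+C_0\delta\big)^2m'(a)-\gamma/2-o(1)\ge\gamma .
\]
Thus $\tr(X'\nabla^2u_a)\ge\gamma d$, whereas $|\nabla u_a|/d\le2F'(a)\le20K$. In both cases \eqref{eq:curv} holds for large $d$.
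\end{proof}

Call $y\in\R^d$ \emph{open} if every point of $d^{-3}\Z^d\cap B_{4d}(y)$ is good.

\begin{lem}\label{lem:steer}
The following holds for large $d$. If $y$ is open, then every component of $U$ that meets $B_{2d}(y)$ also meets $B_d(y)$.
\end{lem}

\begin{proof}
Let $x_0\in U\cap B_{2d}(y)$, and let $O$ be the component of $U\cap\{|x-y|<3d\}$ containing $x_0$. Define
\[
\Psi(x):=\tfrac12|x-y|^2+\sum_u\chi(u(x)),\qquad \chi(s):=\eps\,\frac{((\tau^3-s)^+)^3}{s},
\]
where the sum runs over all constraints. Only finitely many terms are nonzero on $O$, and $\Psi$ is of class $C^2$ there. Choose $\eps>0$ so small that $\Psi(x_0)<9d^2/2$. At a boundary point of $O$, either $|x-y|=3d$ or some constraint vanishes. Therefore $\Psi$ attains its minimum over $O$ at some $x\in O$.

At this point the multipliers $\mu_u:=-\chi'(u(x))$ are nonnegative. Both $\mu_u$ and $\chi''(u(x))$ vanish unless $u$ is tight. The conditions $\nabla\Psi(x)=0$ and $\nabla^2\Psi(x)\succeq0$ read
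\[
x-y=\sum_u\mu_u\nabla u,\qquad I+\sum_u\big(\chi''(u)\nabla u\nabla u\T-\mu_u\nabla^2u\big)\succeq0 .
\]
These are the counterparts of the two parts of \ref{cp1}. Since $y$ is open, there is a good point within $d^{-2}$ of $x$. Taking the trace against the matrix $X'$ of Lemma \ref{lem:curv}, we obtain
\[
1\ge\tr X'\ge\sum_u\mu_u\tr(X'\nabla^2u)\ge\frac1d\sum_u\mu_u|\nabla u|\ge\frac{|x-y|}d.\qedhere
\]
\end{proof}

\subsection{An Unbounded Component}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider site percolation on the planar lattice $d\Z^2\times\{0\}^{d-2}$, with open sites as defined above. The set $d^{-3}\Z^d\cap B_{4d}(y)$ has $\exp(O(d\log d))$ points. By Lemma \ref{lem:good}, a site is closed with probability at most $\pi_d:=\exp(-c^\star d\log^2d)$. The state of $y$ depends only on $\cP\cap B_{4d+2}(y)$. So sites whose coordinates are congruent modulo $9d$ have independent states.

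If the origin is not in an infinite open cluster, then either it is closed, or it is surrounded by a $*$-connected circuit of closed sites. There are at most $n8^n$ such circuits of length $n$, and each has at least $n/81$ sites in one congruence class. The probability that the origin is not in an infinite open cluster is therefore at most
\[
\pi_d+\sum_{n\ge4}n8^n\pi_d^{\,n/81}\le\exp(-c^\star d\log^2d).
\]
By Lemma \ref{lem:start}, this is less than $\PP(0\in U)$ for large $d$.

With positive probability, then, $0\in U$ and there is an infinite self-avoiding path of open sites $0=y_0,y_1,\dots$, with $|y_{j+1}-y_j|=d$. Since $B_d(y_j)\subset B_{2d}(y_{j+1})$, Lemma \ref{lem:steer} and induction show that the component of $U$ containing the origin meets every $B_d(y_j)$. It is thus unbounded, and it is contained in $\cV$. Finally, the existence of an unbounded component of $\cV$ is a translation invariant event. By the ergodicity of $\cP$, it has probability $1$.
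\end{proof}

\appendix

\section{Results Used in the Proofs}

\begin{thm}[Palm theory, {\cite[Theorem 4.4]{LP}}]\label{thm:palm}
Let $\cX$ be a Poisson process of intensity $\lambda$ on a Borel set $W\subset\R^d$, and let $h\ge0$ be measurable. Then
\[
\E\Big\{\sum_{\cY\subset\cX,\ |\cY|=k}h(\cY,\cX)\Big\}
=\frac{\lambda^k}{k!}\int_{W^k}\E\big\{h(\{p_1,\dots,p_k\},\cX\cup\{p_1,\dots,p_k\})\big\}\,dp_1\cdots dp_k .
\]
\end{thm}

\begin{thm}[Covering a ball, \cite{Rog}]\label{thm:rogers}
There is an absolute constant $C$ such that, for $d\ge9$ and $R>1$, a ball of radius $R$ in $\R^d$ can be covered by at most $Cd^{5/2}R^d$ balls of radius $1$.
\end{thm}

\begin{thm}[Marchenko--Pastur law, \cite{MP,SB}]\label{thm:mp}
Let $D\to\infty$, with $n/D$ tending to a limit in $(0,\infty)$. Let $\zeta_1,\dots,\zeta_n$ be independent standard Gaussian vectors in $\R^D$. Let $w_1,\dots,w_n\in[0,1]$ be deterministic, depending on $D$, with $D^{-1}\sum_i\delta_{w_i}\to\mu$ weakly. Then the empirical spectral distribution of $D^{-1}\sum_iw_i\zeta_i\zeta_i\T$ converges weakly, in probability, to a deterministic probability measure $\nu$. Its Stieltjes transform $s(y)=\int(x-y)^{-1}\nu(dx)$ satisfies
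\begin{equation}\label{eq:mp}
y=-\frac1{s(y)}+\int\frac{w}{1+w\,s(y)}\,\mu(dw),\qquad \operatorname{Im}y>0 .
\end{equation}
\end{thm}

\begin{thm}[Gaussian concentration, \cite{Led}]\label{thm:conc}
Let $Z$ be a standard Gaussian vector, and let $g$ be an $L$-Lipschitz function with $\PP(g(Z)\le b)\ge1/2$. Then $\PP(g(Z)>b+v)\le e^{-v^2/(2L^2)}$ for all $v>0$.
\end{thm}

\end{document}
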